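\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\def\Xint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\vint{\mathchoice{\Xint\displaystyle\textstyle-}{\Xint\textstyle\scriptstyle-}%
{\Xint\scriptstyle\scriptscriptstyle-}{\Xint\scriptscriptstyle\scriptscriptstyle-}\!\int}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\dha}{\hat{d}}
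\newcommand{\muh}{\hat{\mu}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\uq}{\overline{q}_\infty}
\newcommand{\si}{\sigma_\infty}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Necessary and sufficient conditions for Poincar\'e inequalities
on sphericalizations of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract.}
Sphericalization makes an unbounded metric space $X$ bounded by adding a point at
infinity. Bj\"orn, Bj\"orn and Li showed that it preserves the $p$-Poincar\'e
inequality if $X$ is complete and annularly connected for large radii, and its
doubling measure is multiplied by $(1+|x|)^{-q}$ with $q$ large enough.
We remove the connectedness assumption and determine, for every such space and
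every $p\ge1$, exactly which $q$ give a doubling measure supporting a
$p$-Poincar\'e inequality. For $q=2p>2$, annular connectedness turns out to be
necessary. For the measure of Li and Shanmugalingam, the inequality is preserved
if and only if the sphericalization is quasiconvex. Completeness can be dropped
for spaces with one end, and weakened to local completeness in general.}

\medskip
\noindent{\small \emph{Key words and phrases}: annular connectedness, doubling
measure, metric space, Poincar\'e inequality, sphericalization.}

\medskip
\noindent{\small \emph{Mathematics Subject Classification} (2020):
Primary: 31E05; Secondary: 26D10, 30L10, 30L15, 46E36.}

\section{Introduction}

Stereographic projection closes up $\R^n$ to a sphere. If $n\ge2$, it carries
$(1+|x|)^{-q}\,dx$ to a doubling measure supporting a $p$-Poincar\'e inequality
for all $q>n$. If $n=1$ and $p>1$, this happens only for $1<q<p+1$, because the two
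ends of the line have to communicate through the added point. In this paper we
find the exact range of $q$ in metric spaces, where the annuli can be connected at
some scales and disconnected at others.

Let $(X,d)$ be an unbounded metric space with a Borel regular measure $\mu$ which
is positive and finite on balls, and let $1\le p<\infty$. Fix $a\in X$ and write
\[
|x|=d(x,a),\qquad B_r=B(a,r),\qquad \A(r,R)=\{x\in X:r<|x|<R\}.
\]
On $\Xh=X\cup\{\binf\}$, let $d_a$ be the symmetric function with $d_a(\binf,\binf)=0$,
\[
d_a(x,y)=\frac{d(x,y)}{(1+|x|)(1+|y|)}\quad\text{and}\quad
d_a(x,\binf)=\frac1{1+|x|},\qquad x,y\in X.
\]
The \emph{sphericalization} of Bonk--Kleiner~\cite{BK} is $(\Xh,\dha)$, where
$\dha(x,y)$ is the infimum of $\sum_j d_a(x_{j-1},x_j)$ over all finite sequences
leading from $x$ to $y$. For $q>0$ we give it the measure
\[
d\muh_q=(1+|x|)^{-q}\,d\mu,\qquad \muh_q(\{\binf\})=0.
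\]

Suppose that $X$ is complete and that $\mu$ is doubling and supports a
$p$-Poincar\'e inequality. Bj\"orn--Bj\"orn--Li~\cite[Theorem~1.1]{BBL} proved that
$\muh_q$ is doubling if and only if, for some $s<q$,
\begin{equation}\label{eq-upper}
\frac{\mu(B_R)}{\mu(B_r)}\lesssim\Bigl(\frac Rr\Bigr)^s
\quad\text{for all }1\le r<R.
\end{equation}
Their main result \cite[Theorems~1.2 and~5.3]{BBL} is that $\muh_q$ then supports a
$p$-Poincar\'e inequality, provided that $X$ is \emph{annularly connected for large
radii}. This means that there are $A,R_A\ge1$ such that all points $x,y$ with
$|x|=|y|=t\ge R_A$ can be joined by a curve in $\A(t/A,At)$.

Annular connectedness can fail in two ways, and they have very different effects.

\begin{deff}\label{def-split}
The space $X$ has \emph{no deep dead ends} if there is $A\ge1$ such that every
$x\in X$ is the initial point of a curve $\ga:[0,\infty)\to X$ with
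\[
\lim_{t\to\infty}|\ga(t)|=\infty\quad\text{and}\quad
1+|\ga(t)|\ge\frac{1+|x|}{A}\ \text{ for all }t.
\]
A curve $\ga:[0,1]\to X$ \emph{crosses} $\A(r,R)$ if $\{|\ga(0)|,|\ga(1)|\}=\{r,R\}$
and $\ga((0,1))\subset\A(r,R)$. The annulus is \emph{split} if it is crossed by two
curves which run in different components of it.
\end{deff}

The following characterization is our main result. Theorem~\ref{thm-general} gives
a version for more general weights, in which no Poincar\'e inequality is assumed on $X$.

\begin{thm}\label{thm-main}
Let $X$ be complete, let $\mu$ be a doubling measure supporting a $p$-Poincar\'e
inequality, and let $q>0$. Then the following are equivalent\/\textup:
\begin{enumerate}
\item\label{m-a} $\muh_q$ is doubling and supports a $p$-Poincar\'e inequality on $\Xh$.
\item\label{m-b} $\muh_q$ is finite and supports a $p$-Poincar\'e inequality on $\Xh$
with some dilation constant $\la>1$.
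\item\label{m-c} $X$ has no deep dead ends, \eqref{eq-upper} holds for some $s<q$, and
\begin{equation}\label{eq-lower}
\frac{\mu(B_R)}{\mu(B_r)}\gtrsim\Bigl(\frac Rr\Bigr)^\sigma
\quad\text{whenever $1\le r<R$ and $\A(r,R)$ is split}
\end{equation}
holds for some $\sigma>q-p$ if $p>1$, and for $\sigma=q-1$ if $p=1$.
\end{enumerate}
\end{thm}

Let $\uq$ be the infimum of all $s$ satisfying \eqref{eq-upper}, and $\si$ the
supremum of all $\sigma$ satisfying \eqref{eq-lower}. The range of $q$ can then be
read off as follows.

\begin{thm}\label{thm-range}
Let $X$ and $\mu$ be as in Theorem~\ref{thm-main}, and let $I$ be the set of all $q$
for which its conditions hold. Then exactly one of the following cases occurs\/\textup:
\begin{enumerate}
\item $X$ has deep dead ends, and $I=\varnothing$.
\item $X$ is annularly connected for large radii, and $I=(\uq,\infty)$.
\item\label{r-c} $X$ has neither property, and $0<\si\le\min\{p,\uq\}$. If $p>1$, then
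$\si<p$ and
\[
I=\{q:\uq<q<p+\si\}.
\]
If $p=1$, the same formula holds, except that the second inequality is nonstrict when
\eqref{eq-lower} holds with $\sigma=\si$.
\end{enumerate}
\end{thm}

For Ahlfors $Q$-regular spaces and $p>1$, case~\ref{r-c} gives $I=(Q,Q+p)$.
For $p>1$, all pairs $(\uq,\si)$ allowed by \ref{r-c} occur, even among spaces
with only one end, see Example~\ref{ex-ladder}.
Note also that $p+\si<2p$ in \ref{r-c} when $p>1$. So for $q=2p$, the exponent which
preserves $p$-harmonic functions, the annular connectedness assumed in \cite{BBL}
is necessary in every individual space.

Li--Shanmugalingam~\cite{LS} used instead the measure
$d\tilde\mu=\mu(B_{1+|x|})^{-2}\,d\mu$, and showed that it inherits the
$p$-Poincar\'e inequality when $X$ is annularly quasiconvex.
Durand-Cartagena--Li~\cite{DL1}, \cite{DL2} treated radially star-like quasiconvex
spaces, for sufficiently large $p$ and for $p=\infty$. For this measure we obtain a
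purely metric criterion, with no restriction on $p$.

\begin{thm}\label{thm-LS}
Let $X$ and $\mu$ be as in Theorem~\ref{thm-main}. Then $(\Xh,\dha,\tilde\mu)$
supports a $p$-Poincar\'e inequality if and only if $\Xh$ is quasiconvex, which
happens if and only if $X$ has no deep dead ends.
\end{thm}

Our last result concerns completeness. The completion $\Xb$ of $X$ has \emph{one end}
if $\{x\in\Xb:|x|>R\}$ has only one unbounded component for every $R$.

\begin{thm}\label{thm-noncomplete}
Let $\mu$ be a doubling measure supporting a $p$-Poincar\'e inequality. Assume that
$X$ is locally complete or that $\Xb$ has one end. Then Theorems~\ref{thm-main}
and~\ref{thm-range} remain true, with dead ends, split annuli and annular
connectedness understood in $\Xb$. Moreover, the completeness assumption can be
deleted from \textup{\cite[Theorem~1.2]{BBL}}.
\end{thm}

Under the continuum hypothesis, Theorem~\ref{thm-main} fails for a space with two
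ends which is not locally complete, see Example~\ref{ex-CH}.

All these results rest on Theorem~\ref{thm-point}, which says precisely when a
Poincar\'e inequality for the balls far from a given point extends to all balls.
Such an extension was studied for $p=2$ on manifolds by
Grigor'yan--Saloff-Coste~\cite{GSC}, who assumed relatively connected annuli and
also considered finitely many ends of that kind. The division into balls far from
the point and balls centred at it is used in \cite{GSC}, \cite{LS} and \cite{BBL},
and we follow it. Bj\"orn--Bj\"orn--Christensen~\cite{BBC} characterized the
Poincar\'e inequality on bow-ties, i.e.\ two spaces glued at a point, by a measure
decay condition. From there we borrow the use of the Keith--Zhong theorem to exclude
the borderline exponent. That a Poincar\'e inequality and fast volume growth force
annuli to be connected is due to Korte~\cite{Korte}. The new feature of
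Theorem~\ref{thm-point} is that the space need not be made of finitely many
well-connected pieces: branches may separate and merge at infinitely many scales.

Other sphericalizations were studied by
Korte--Rogovin--Shanmugalingam--Takala~\cite{KRST}, \cite{KRST2}. Their sharp
conditions concern the deforming density, while the space is assumed to be uniform.
Quantitative connectivity conditions for sphericalizations appear already in
Balogh--Buckley~\cite{BaBu}.

The paper is organized as follows. Section~\ref{sect-prelim} lists the known results
that we use. Sections~\ref{sect-sph} and~\ref{sect-doubling} deal with the metric and
the measure on $\Xh$. The extension theorem is proved in Section~\ref{sect-point}.
Theorems~\ref{thm-main}--\ref{thm-LS} are derived from it in Section~\ref{sect-pres},
and Theorem~\ref{thm-noncomplete} in Section~\ref{sect-noncomplete}.

\section{Upper gradients and Poincar\'e inequalities}\label{sect-prelim}

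\emph{In this section $(Y,d)$ is a metric space with a Borel regular measure $\nu$
which is positive and finite on balls. Throughout the paper, $1\le p<\infty$.}

\medskip

We refer to \cite{BBbook} and \cite{HKST} for background. Balls are open, and
$\la B(y,r)=B(y,\la r)$. The symbols $\lesssim$, $\gtrsim$ and $\simeq$ hide constants
which depend only on the fixed data. The measure is \emph{doubling} if
$\nu(2B)\lesssim\nu(B)$ for all balls $B$. In that case $\nu(B(y,r))\simeq\nu(B(y',r'))$
whenever $d(y,y')\lesssim r\simeq r'$, which we use without comment. Moreover,
nonisolated points have measure zero, and bounded sets are totally bounded.
If $Y$ is also connected and unbounded, then by \cite[Corollary~3.8]{BBbook} there is
$\sigma_0>0$ such that
\begin{equation}\label{eq-rev}
\nu(B(y,R))\gtrsim(R/r)^{\sigma_0}\nu(B(y,r))\quad\text{for }0<r<R.
\end{equation}

Curves need not be rectifiable unless we say so. A Borel function $g\ge0$ is an
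\emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\ga g\,ds$ for each nonconstant
rectifiable curve $\ga$ with endpoints $x$ and $y$. Here the integral is required to be
infinite if $u(x)$ or $u(y)$ is. The pointwise Lipschitz constant of a locally Lipschitz
function is an upper gradient of it.

A ball $B$ of radius $r$ satisfies the \emph{$p$-Poincar\'e inequality} with constant $C$
and \emph{dilation constant} $\la\ge1$ if
\begin{equation}\label{eq-PI}
\vint_B|u-u_B|\,d\nu\le Cr\biggl(\vint_{\la B}g^p\,d\nu\biggr)^{1/p},
\quad\text{where } u_B=\vint_Bu\,d\nu=\frac1{\nu(B)}\int_Bu\,d\nu,
\end{equation}
for all integrable $u$ with upper gradient $g$. By truncation and a Lipschitz cutoff,
\eqref{eq-PI} then holds also when $u$ is merely measurable on $2\la B$, integrable on $B$,
and has the upper gradient $g$ in $2\la B$. When proving \eqref{eq-PI}, one may replace $u_B$
by any constant, at the price of a factor~2. The space \emph{supports a $p$-Poincar\'e
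inequality} if all balls satisfy \eqref{eq-PI} with the same $C$ and $\la$. It is then
connected. If $\nu$ is doubling, $\la$ can be increased freely.

The space is \emph{$L$-quasiconvex} if all $x,y\in Y$ are joined by a curve of length at
most $Ld(x,y)$. The components of its open subsets are then open and path-connected.
It will be convenient to write
\[
\theta\prec p\quad\text{if}\quad \theta<p\ \text{ or }\ \theta=p=1.
\]

\begin{thm}\label{thm-known}
Let $Y$ be complete and $\nu$ be doubling. The following hold quantitatively.
\begin{enumerate}
\item\label{k-qc} \textup{(Semmes, see \cite[Theorem~8.3.2]{HKST})}
If $Y$ supports a $p$-Poincar\'e inequality, then it is quasiconvex.
\item\label{k-keith} \textup{(Keith~\cite[Theorem~2]{Keith})}
If \eqref{eq-PI} holds for all balls, all Lipschitz functions and all their upper
gradients, then $Y$ supports a $p$-Poincar\'e inequality.
\item\label{k-KZ} \textup{(Keith--Zhong~\cite[Theorem~1.0.1]{KZ})}
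If $Y$ supports a $p$-Poincar\'e inequality, then it supports a $\theta$-Poincar\'e
inequality for some $\theta$ with $1\le\theta\prec p$.
\end{enumerate}
\end{thm}

\section{Sphericalization and split annuli}\label{sect-sph}

\emph{In this section $X$ is an unbounded metric space with base point $a$.}

\medskip

We take the following facts from \cite[Section~3]{BBL}. The function $\dha$ is a metric
with $\frac14d_a\le\dha\le d_a$, the space $\Xh$ has diameter $1$, and
\[
\de(x):=\dha(x,\binf)=\frac1{1+|x|}.
\]
A function $g$ is an upper gradient of $u$ in $(X,d)$ if and only if
$\hat g=(1+|x|)^2g$ is one in $(X,\dha)$. Balls in $\Xh$ are denoted by $\Bh(x,r)$.

Let $x,y\in X$ and $t=1+|x|$. If $d(x,y)<\frac12t$, then $\frac12t<1+|y|<\frac32t$, and so
$d(x,y)/6t^2\le\dha(x,y)\le2d(x,y)/t^2$. Otherwise $\dha(x,y)\ge1/12t$. Hence,
as in \cite[Lemma~3.1]{BBL},
\begin{equation}\label{eq-balls}
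B(x,\tfrac12rt^2)\subset\Bh(x,r)\subset B(x,6rt^2)\subset B(x,\tfrac12t)
\quad\text{if }r\le\frac{1}{12t}.
\end{equation}

A curve crossing an annulus contains a subcurve crossing any given subannulus.
Thus \emph{subannuli of split annuli are split}.

\begin{lem}\label{lem-ann}
Let $X$ be quasiconvex. Then $X$ is annularly connected for large radii if and only if it
has no deep dead ends and there is $K\ge1$ such that $R\le Kr$ for all split annuli
$\A(r,R)$ with $r\ge1$.
\end{lem}

\begin{proof}
Assume annular connectedness with constants $A$ and $R_A$. If $r\ge1$ and $R>A^2R_Ar$, then
all points with $|x|=AR_Ar$ lie in one component of $\A(r,R)$, which therefore is not split.
Next, let $|x|=t\ge R_A$. Some curve crosses $\A(t,2t)$, and $x$ can be joined to its inner
endpoint within $\A(t/A,At)$. Repeating this from the outer endpoint, and so on, we get a curve
from $x$ to infinity on which $|\cdot|>t/A$. If $|x|<R_A$, then any curve from $x$ to infinity
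satisfies Definition~\ref{def-split} with the constant $1+R_A$.

Conversely, let $A$ be as in Definition~\ref{def-split} and $|x|=|y|=t\ge2A$. Follow the
curves from $x$ and $y$ given by that definition until $|\cdot|=2Kt$. Before that they stay in
$\A(t/2A,2Kt)$, and they contain subcurves crossing $\A(t,2Kt)$. As the latter annulus is not
split, $x$ and $y$ belong to the same component of $\A(t/2A,2Kt)$, and this component is
path-connected.
\end{proof}

\section{Doubling of the sphericalized measure}\label{sect-doubling}

\emph{In this section $X$ is unbounded and connected, and $\mu$ is doubling. We fix a Borel
function $w:[1,\infty)\to(0,\infty)$ such that $w(t)\simeq w(t')$ when $t\le t'\le2t$.}

\medskip

Let
\[
d\muh=w(1+|x|)\,d\mu,\quad \muh(\{\binf\})=0\qquad\text{and}\qquad
\Phi(t)=w(t)\mu(B_t),\quad t\ge1.
\]
The choices $w(t)=t^{-q}$ and $w(t)=\mu(B_t)^{-2}$ give $\muh_q$ and $\tilde\mu$.
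Note that $\Phi(t)\simeq\Phi(t')$ if $t\simeq t'$. By \eqref{eq-balls},
\begin{equation}\label{eq-small}
\muh(\Bh(x,r))\simeq w(t)\mu(B(x,rt^2))\quad\text{if }t=1+|x|\text{ and }r\le\frac1{12t}.
\end{equation}
The right-hand side is comparable to $\Phi(t)$ when $r\simeq1/t$.
The set $\{x:t<1+|x|\le2t\}$ lies in $B_{2t}$ and contains $B(z,\frac12t)$ for any $z$ with
$1+|z|=\frac32t$. Its $\muh$-measure is thus comparable to $\Phi(t)$, and so
\begin{equation}\label{eq-tail}
\muh(\Bh(\binf,1/t))\simeq\sum_{j=0}^\infty\Phi(2^jt),\quad t\ge1.
\end{equation}

The first part of the next result is a counterpart of the doubling criterion in \cite{KRST}.
The second part shows that doubling is forced by the Poincar\'e inequality.

\begin{prop}\label{prop-doubling}
The measure $\muh$ is doubling if and only if
\begin{equation}\label{eq-D}
\muh(\Bh(\binf,1/t))\simeq\Phi(t)\quad\text{for }t\ge1.
\end{equation}
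This is the case whenever $\muh$ is finite and supports a $p$-Poincar\'e inequality with a
dilation constant $\la>1$.
\end{prop}

\begin{proof}
The lower bound in \eqref{eq-D} always holds, by \eqref{eq-tail}. If $\muh$ is doubling and
$1+|x|=t$, then $\muh(\Bh(\binf,1/t))\simeq\muh(\Bh(x,1/12t))\simeq\Phi(t)$.

Conversely, assume \eqref{eq-D}. Then $\muh(\Xh)=\muh(\Bh(\binf,1))\simeq\Phi(1)$, and it suffices
to consider balls $\Bh(x,r)$ with $r\le1$. For $r\le\de(x)/24$, doubling follows from
\eqref{eq-small}. For $r>\de(x)/24$ we have
\[
\muh(\Bh(x,2r))\le\muh(\Bh(\binf,26r))\lesssim\Phi(1/r).
\]
On the other hand, either $\de(x)\le\frac12r$ and $\Bh(x,r)\supset\Bh(\binf,\frac12r)$, or
$\de(x)\simeq r$ and $\Bh(x,r)\supset\Bh(x,\de(x)/24)$. In both cases
$\muh(\Bh(x,r))\gtrsim\Phi(1/r)$.

For the last part, let $\kappa=2/(1+\la)<1$ and $t\ge1$. Take $x$ with $1+|x|=t$, and put
$r=\kappa/t$ and $\Bh=\Bh(x,r)$. On the closed ball $F=\{z:\dha(x,z)\le r\}$ we have
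$\de\simeq1/t$, so $\muh(F)\lesssim\Phi(t)$. The function $u=\min\{\dha(x,\cdot),r\}$ has the
upper gradient $\chi_F$. By connectedness there is $y$ with $\dha(x,y)=\frac12r$. Then $u\le r/8$
on $\Bh(x,r/8)$ and $u\ge3r/8$ on $\Bh(y,r/8)$, and both these subsets of $\Bh$ have measure
$\gtrsim\Phi(t)$. Therefore
\[
r\lesssim\vint_{\Bh}|u-u_{\Bh}|\,d\muh\lesssim r\biggl(\frac{\Phi(t)}{\muh(\la\Bh)}\biggr)^{1/p}.
\]
Since $\la\kappa-1=1-\kappa$, the ball $\la\Bh$ contains $\Bh(\binf,(1-\kappa)/t)$, which thus has
measure $\lesssim\Phi(t)$. On the rest of $\Bh(\binf,1/t)$ we have $\de\simeq1/t$, so it also has
measure $\lesssim\Phi(t)$. This gives \eqref{eq-D}.
\end{proof}

\begin{example}\label{ex-la}
For nondoubling measures, the dilation constant cannot in general be increased, and the
requirement $\la>1$ is needed above and in Theorem~\ref{thm-main}\,\ref{m-b}. Let
$X=[0,\infty)$, $a=0$ and $d\mu=f(1+x)\,dx$, where $f(t)=t(2+\log t)^{-2}$ is increasing for
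$t\ge1$. The map $\xi=1/(1+x)$ identifies $\Xh$ with $[0,1]$, and $d\muh_2=f(1/\xi)\,d\xi$.
If $v$ is decreasing on $(\alpha,\beta)$, then
\[
\int_\alpha^\beta|u-u(\alpha)|\,v\,d\xi\le\int_\alpha^\beta g(s)\int_s^\beta v\,d\xi\,ds
\le(\beta-\alpha)\int_\alpha^\beta gv\,ds,
\]
and similarly for increasing $v$. So both $\mu$ and $\muh_2$ support a $1$-Poincar\'e inequality
with $\la=1$. Here $\mu$ is doubling and $\muh_2$ is finite, but \eqref{eq-upper} fails for
all $s<2$. We do not study this exceptional situation further.
\end{example}

\section{Extending Poincar\'e inequalities across a point}\label{sect-point}

\emph{In this section $(Y,d)$ is complete, $\nu$ is a doubling measure on $Y$, and $b\in Y$ is
not isolated.}

\medskip

We write $\de(y)=d(y,b)$ and $V(r)=\nu(B(b,r))$. Crossing and splitting are defined for the annuli
$\A_b(r,R)=\{y:r<\de(y)<R\}$, $0<r<R$, as in Definition~\ref{def-split}.

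\begin{thm}\label{thm-point}
The space $Y$ supports a $p$-Poincar\'e inequality if and only if the following conditions
hold\/\textup:
\begin{enumerate}
\item\label{p-W} There is $c_0>0$ such that the balls $B(y,r)$ with $r\le c_0\de(y)$ satisfy the
$p$-Poincar\'e inequality with uniform constants.
\item\label{p-C} There is $A\ge1$ such that each $y\ne b$ is joined to $b$ by a curve on which
$\de\le A\de(y)$.
\item\label{p-G} There is $\theta\prec p$ such that $V(r)/V(R)\gtrsim(r/R)^\theta$ whenever
$\A_b(r,R)$ is split.
\end{enumerate}
The constants on either side depend only on those on the other side, on $p$ and on the doubling
constant.
\end{thm}

\begin{proof}[Proof of the necessity]
Condition \ref{p-W} is trivial, and \ref{p-C} holds since $Y$ is $L$-quasiconvex for some $L$.
By Theorem~\ref{thm-known}\,\ref{k-KZ}, $Y$ supports a $\theta$-Poincar\'e inequality with
$1\le\theta\prec p$ and some dilation constant $\la$.

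Let $U_1$ and $U_2$ be different components of $\A_b(r,R)$ which contain crossing curves.
By doubling, we may assume that $R\ge18\la r$. Let $t=R/3\la$ and choose $y_i\in U_i$ with
$\de(y_i)=t$. Each point of $B(y_i,t/2L)$ is joined to $y_i$ by a curve shorter than $\frac12t$.
Hence
\[
B(y_i,t/2L)\subset U_i\cap\A_b(3r,R/2\la),\quad i=1,2.
\]
Let $\varphi$ be the continuous function which is $1$ on $[3r,\frac12R]$, vanishes outside
$(2r,\frac34R)$, and is linear on the two remaining intervals. Put $u=\varphi(\de)\chi_{U_1}$.
As the components of the annulus are open, every point has a neighbourhood where $u=0$ or
$u=\varphi(\de)$. So $u$ has an upper gradient which is at most $r^{-1}\chi_{B(b,4r)}$ in
$B(b,\frac12R)$. Moreover, $u=1$ on $B(y_1,t/2L)$ and $u=0$ on $B(y_2,t/2L)$, and these balls have
measure $\simeq V(R)$. The $\theta$-Poincar\'e inequality for $B(b,R/2\la)$ now gives
\[
1\lesssim\frac Rr\biggl(\frac{V(r)}{V(R)}\biggr)^{1/\theta},
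\]
which is \ref{p-G}.
\end{proof}

For the sufficiency, we compare two points at the same scale by following them towards $b$ only
until they can be connected. All annuli passed on the way are split, so \ref{p-G} is available
exactly at the scales where it is needed.

\begin{proof}[Proof of the sufficiency]
By Theorem~\ref{thm-known}\,\ref{k-keith}, we may consider a Lipschitz function $u$ with an upper
gradient $g$. Let $\la$ be the dilation constant in \ref{p-W}. We can assume that
$c_0\la\le\frac14$.

{\bf Step 1:} (Local averages)
Let $\eta=\frac14c_0$. For $y\ne b$ and $k\in\Z$, put
\begin{gather*}
B^y=B(y,\eta\de(y)),\qquad m(y)=\vint_{B^y}u\,d\nu,\qquad S_k=\{y:2^{k-1}\le\de(y)<2^k\},\\
S_k^*=S_{k-1}\cup S_k\cup S_{k+1},\qquad \om_k=2^kV(2^k)^{-1/p}\|g\|_{L^p(S_k^*)}.
\end{gather*}
If $y\in S_k$ and $z\in B^y$, then $B^z\subset3B^y$, $8\la B^y\subset S_k^*$ and
$\nu(B^z)\simeq\nu(B^y)\simeq V(2^k)$. Applying \ref{p-W} to $3B^y$, we obtain
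\begin{equation}\label{eq-local}
\osc_{B^y}m+\vint_{B^y}|u-m(y)|\,d\nu\lesssim\om_k,\quad y\in S_k.
\end{equation}
By doubling, $S_k$ is covered by a family $\B_k$ of at most $N$ balls $B^y$ with $y\in S_k$, where
$N$ is independent of $k$.

If $E\subset Y\setminus\{b\}$ is connected, then any two of its points are linked by a finite chain
of distinct balls, taken from those $\B_k$ for which $S_k$ meets $E$, in which consecutive balls
intersect. Thus, by \eqref{eq-local},
\begin{equation}\label{eq-chain}
\osc_Em\lesssim\sum_{k:\,S_k\cap E\ne\varnothing}\om_k.
\end{equation}

{\bf Step 2:} (Two points at the same scale)
Fix an integer $n$ with $2^n\ge2A$. We claim that
\begin{equation}\label{eq-claim}
|m(x)-m(y)|\lesssim e_j:=2^jV(2^j)^{-1/p}\|g\|_{L^p(B(b,2^{j+n+1}))}
\quad\text{for }x,y\in S_j\cup S_{j+1}.
\end{equation}
Let $t=2^{j-1}$ and $T=2^{j+n}$. Let $\ga_x$ and $\ga_y$ be the curves from \ref{p-C}, stopped when
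they first reach $b$. They lie in $B(b,T)$. Define
\[
\tau=\sup\{\rho\in(0,t):x\text{ and }y\text{ lie in the same component of }\A_b(\rho,T)\},
\]
with $\tau=0$ if there is no such $\rho$.

Let $\tau<\rho<t$. Until they first reach $\{\de=\rho\}$, the curves $\ga_x$ and $\ga_y$ run in
different components of $\A_b(\rho,T)$. Since $\de(x),\de(y)\ge t$, these parts of them contain
subcurves crossing $\A_b(\rho,t)$. Hence $\A_b(\rho,t)$ is split, and \ref{p-G} yields
\[
V(\rho)\gtrsim(2^{-j}\rho)^\theta V(2^j).
\]
This estimate extends to all $\rho\in(\frac12\tau,T]$. Indeed, it follows from doubling alone if
$\rho\ge\frac12t$, and from doubling and the estimate for $2\rho$ otherwise. Consequently,
\begin{equation}\label{eq-sum}
\sum_{\tau/2<2^k\le T}\om_k\lesssim
2^jV(2^j)^{-1/p}\sum_{k\le j+n}2^{(k-j)(1-\theta/p)}\|g\|_{L^p(S_k^*)}\lesssim e_j.
\end{equation}
In the last step we summed a geometric series if $\theta<p$, and used the bounded overlap of the
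sets $S_k^*$ if $\theta=p=1$.

If $\tau>0$, then $x$ and $y$ lie in a connected subset of $\A_b(\frac12\tau,T)$, so \eqref{eq-claim}
follows from \eqref{eq-chain} and \eqref{eq-sum}.

If $\tau=0$, we apply \eqref{eq-chain} and \eqref{eq-sum} to $\ga_x\setminus\{b\}$. Since $u$ is
continuous, $m(z)\to u(b)$ as $z\to b$, and therefore
\begin{equation}\label{eq-to-b}
|m(x)-u(b)|\lesssim e_j.
\end{equation}
The same holds for $y$, and \eqref{eq-claim} follows.

{\bf Step 3:} (Balls centred at $b$)
Let $B=B(b,2^l)$ with $l\in\Z$. We show that
\begin{equation}\label{eq-centred}
\int_B|u-u_B|\,d\nu\lesssim2^lV(2^l)^{1-1/p}\|g\|_{L^p(B(b,2^{l+n+1}))}.
\end{equation}
By \ref{p-C}, if $S_k$ is nonempty then so is $S_j$ for every $j\le k$. If $S_l$ is empty, then
$B=Y$, and we can replace $l$ by the largest index for which $S_l$ is nonempty without changing $B$.
We may thus choose $x_j\in S_j$ for all $j\le l$.

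Covering $S_j$ by $\B_j$ and using \eqref{eq-local}, \eqref{eq-claim} and $\om_j\le e_j$, we get
\[
\int_{S_j}|u-m(x_j)|\,d\nu\lesssim V(2^j)e_j\quad\text{and}\quad
|m(x_j)-m(x_l)|\lesssim\sum_{i=j}^{l-1}e_i.
\]
As $\nu(\{b\})=0$, summation over $j$ gives
\begin{align*}
\int_B|u-m(x_l)|\,d\nu
&\lesssim\sum_{j\le l}V(2^j)e_j+\sum_{i<l}e_i\sum_{j\le i}\nu(S_j)\le2\sum_{j\le l}V(2^j)e_j\\
&\le2V(2^l)^{1-1/p}\|g\|_{L^p(B(b,2^{l+n+1}))}\sum_{j\le l}2^j,
\end{align*}
which proves \eqref{eq-centred}.

{\bf Step 4:} (General balls)
If $B(y,r)$ is not covered by \ref{p-W}, then $\de(y)<r/c_0$. Choose $l$ with
$2^{l-1}<(1+1/c_0)r\le2^l$. Then
\[
B(y,r)\subset B(b,2^l)\subset B(b,2^{l+n+1})\subset B(y,2^{l+n+2}),
\]
and these balls have comparable radii and measures. So \eqref{eq-PI} for $B(y,r)$ follows from
\eqref{eq-centred}.
\end{proof}

\section{When the $p$-Poincar\'e inequality is preserved}\label{sect-pres}

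\emph{In this section we use the assumptions and the notation of Section~\ref{sect-doubling}.}

\begin{lem}\label{lem-W}
The following are equivalent\/\textup:
\begin{enumerate}
\item\label{w-X} For some $c>0$, the balls $B(x,r)\subset X$ with $r\le c(1+|x|)$ satisfy the
$p$-Poincar\'e inequality for $\mu$ with uniform constants.
\item\label{w-hat} For some $c>0$, the balls $\Bh(x,r)\subset\Xh$ with $r\le c\de(x)$ satisfy the
$p$-Poincar\'e inequality for $\muh$ with uniform constants.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t=1+|x|$. On $B(x,\frac12t)$ we have $d\muh\simeq w(t)\,d\mu$, and corresponding upper gradients
satisfy $\hat g\simeq t^2g$. Assume \ref{w-X} with dilation constant $\la$, and let $B=B(x,6rt^2)$,
where $rt$ is sufficiently small. By \eqref{eq-balls},
\[
\tfrac1{12}B\subset\Bh(x,r)\subset B\subset\la B\subset\Bh(x,12\la r)\subset12\la B
\subset B(x,\tfrac12t).
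\]
Since $\mu$ is doubling, it follows that
\[
\vint_{\Bh(x,r)}|u-u_B|\,d\muh\lesssim\vint_B|u-u_B|\,d\mu
\lesssim rt^2\biggl(\vint_{\la B}g^p\,d\mu\biggr)^{1/p}
\lesssim r\biggl(\vint_{\Bh(x,12\la r)}\hat g^p\,d\muh\biggr)^{1/p}.
\]
The converse is obtained in the same way from $B(x,r)\subset\Bh(x,2r/t^2)$ and
$\Bh(x,2\la r/t^2)\subset B(x,12\la r)$.
\end{proof}

\begin{thm}\label{thm-general}
Let $X$ be complete. Then $\muh$ is doubling and supports a $p$-Poincar\'e inequality on $\Xh$ if
and only if all of the following hold\/\textup:
\begin{enumerate}
\item\label{g-D} $\sum_{j\ge0}\Phi(2^jt)\lesssim\Phi(t)$ for $t\ge1$.
\item\label{g-W} Condition \ref{w-X} in Lemma~\ref{lem-W} is satisfied.
\item\label{g-C} $X$ has no deep dead ends.
\item\label{g-G} There is $\theta\prec p$ such that $\Phi(R)/\Phi(r)\gtrsim(r/R)^\theta$ whenever
$r\ge1$ and $\A(r,R)$ is split.
\end{enumerate}
\end{thm}

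\begin{proof}
By \eqref{eq-tail} and Proposition~\ref{prop-doubling}, \ref{g-D} says that $\muh$ is doubling.
Assuming this, we apply Theorem~\ref{thm-point} to the complete space $Y=\Xh$, with $\nu=\muh$ and
$b=\binf$. Its first condition is equivalent to \ref{g-W}, by Lemma~\ref{lem-W}. Its second
condition is \ref{g-C}, as is seen by stopping the curves when they first reach $\binf$.

In its third condition, a split annulus $\A_{\binf}(\rho,\rho')$ has $\rho'\le1$. Since $\muh$ is
doubling and subannuli of split annuli are split, it is enough to consider $\rho'\le\frac12$. Then
\[
\A_{\binf}(\rho,\rho')=\A(r,R),\quad\text{where } r=\frac1{\rho'}-1\ge1\text{ and }R=\frac1\rho-1.
\]
Here $\rho/\rho'\simeq r/R$, and $V(\rho)/V(\rho')\simeq\Phi(R)/\Phi(r)$ by \eqref{eq-D}. So the third
condition is equivalent to \ref{g-G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Statements \ref{m-a} and \ref{m-b} are equivalent by Proposition~\ref{prop-doubling}, since the
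dilation constant can be increased for doubling measures. Now apply Theorem~\ref{thm-general} with
$\Phi(t)=t^{-q}\mu(B_t)$. Its condition \ref{g-W} holds by assumption. Its condition \ref{g-D} says that
$\muh_q$ is doubling, which by \cite[Theorem~1.1]{BBL} means that \eqref{eq-upper} holds for some $s<q$.
Its condition \ref{g-G} is \eqref{eq-lower} with $\sigma=q-\theta$.
\end{proof}

Theorem~\ref{thm-point} can also be applied to $X$ itself, with $b=a$. Under the assumptions of
Theorem~\ref{thm-main}, it provides $\theta\prec p$ such that
\begin{equation}\label{eq-X-split}
\frac{\mu(B_R)}{\mu(B_r)}\lesssim\Bigl(\frac Rr\Bigr)^\theta\quad\text{whenever $\A(r,R)$ is split.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-range}]
The space $X$ is quasiconvex, so by Lemma~\ref{lem-ann} the first two cases exclude each other. In
the second case, the same lemma shows that \eqref{eq-lower} holds for every $\sigma$. In the third case
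it shows that there are split annuli with $r\ge1$ and $R/r$ arbitrarily large. Comparing
\eqref{eq-lower} with \eqref{eq-upper} and \eqref{eq-X-split} on these annuli, we get $\si\le\uq$ and
$\si\le\theta\prec p$. Also $\si>0$, by \eqref{eq-rev}. The formulas for $I$ now follow from
Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LS}]
Here $\Phi(t)=1/\mu(B_t)$. Condition \ref{g-D} in Theorem~\ref{thm-general} follows from
\eqref{eq-rev}, so $\tilde\mu$ is doubling. Condition \ref{g-W} holds by assumption, and \ref{g-G} is
exactly \eqref{eq-X-split}. Thus $\tilde\mu$ supports a $p$-Poincar\'e inequality if $X$ has no deep
dead ends. The inequality implies that $\Xh$ is quasiconvex, by Theorem~\ref{thm-known}\,\ref{k-qc}.
Finally, if $\Xh$ is $L$-quasiconvex, then each $x$ is joined to $\binf$ by a curve on which
$\de\le L\de(x)$, so there are no deep dead ends.
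\end{proof}

\begin{example}\label{ex-ladder}
Let $p>1$, $0<\beta<p$ and $\alpha\ge\beta$. Choose $J\subset\{0,1,\dots\}$ so that both $J$ and its
complement contain arbitrarily long strings of consecutive integers. Glue two copies of $[0,\infty)$
together at $a=0$ and at the points $2^j$, $j\in J$. With the length metric, this is a complete space
$X$ with one end and no deep dead ends. The annulus $\A(r,R)$ is split exactly when $(r,R)$ contains no
$2^j$ with $j\in J$.

Let $v$ be the continuous function which is $1$ on $[0,1]$, and which on $[2^j,2^{j+1}]$ is a multiple
of $t^{\alpha-1}$ if $j\in J$ and of $t^{\beta-1}$ otherwise. Put $d\mu=v(|x|)\,d\mathcal H^1$. Then
$\mu(B(x,r))\simeq rv(|x|+r)$, so $\mu$ is doubling and $\uq=\alpha$. For split annuli we have
$\mu(B_R)/\mu(B_r)\lesssim(R/r)^{\max\{1,\beta\}}$, and $\mu(B_R)/\mu(B_r)\simeq(R/r)^\beta$ if $r\ge1$.
Hence $\si=\beta$.

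Any two points in a ball $B$ are joined by an arc in $B$, and so $\osc_Bu\le\int_Bg\,d\mathcal H^1$.
This gives the $1$-Poincar\'e inequality for the balls $B(x,r)$ with $r\le\frac12|x|$, on which $v$ is
comparable to a constant. By Theorem~\ref{thm-point}, $X$ supports a $p$-Poincar\'e inequality, and
therefore $I=\{q:\alpha<q<p+\beta\}$.

For the first case of Theorem~\ref{thm-range}, attach to $[0,\infty)$ a segment of length $t_{k+1}-t_k$
at each point $t_k=2^{k^2}$. On this tree $\mathcal H^1$ is Ahlfors $1$-regular, and it supports a
$1$-Poincar\'e inequality by the same oscillation estimate. The attached segments are deep dead ends.
\end{example}

\section{Noncomplete spaces}\label{sect-noncomplete}

\emph{In this section $X$ is unbounded, and $\mu$ is doubling and supports a $p$-Poincar\'e inequality.
We let $w$ and $\muh$ be as in Section~\ref{sect-doubling}.}

\medskip

We extend $\mu$ to $\Xb$ by giving each Borel set $E$ the measure $\mu(E\cap X)$. The sphericalization
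$Y$ of $\Xb$ is the completion of $\Xh$, and its measure $\nu$ is obtained from $\muh$ in the same way.
A measure is doubling if and only if its extension is. For doubling measures, the $p$-Poincar\'e
inequality passes from a space to its completion: restrict Lipschitz functions and their upper
gradients to the dense subspace, and use Theorem~\ref{thm-known}\,\ref{k-keith}. In particular, the
previous sections apply to $\Xb$, which is quasiconvex. It remains to return from $Y$ to $\Xh$.

\begin{thm}\label{thm-back}
Assume that $\Xb$ has one end or that $X$ is locally complete. If $\nu$ is doubling and supports a
$p$-Poincar\'e inequality on $Y$, then $\muh$ supports a $p$-Poincar\'e inequality on $\Xh$.
\end{thm}

\begin{proof}
Let $u$ be integrable on $\Xh$ with an upper gradient $g$. We follow the sufficiency proof of
Theorem~\ref{thm-point} for $Y$ and $b=\binf$, and keep its notation. Thus balls and lengths refer to
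$\dha$. An integral over a subset of $Y$ is taken over its intersection with $X$, so $m$ is defined on
all of $Y\setminus\{b\}$.

Conditions \ref{p-C} and \ref{p-G} in Theorem~\ref{thm-point} hold for $Y$, by the necessity part.
By Lemma~\ref{lem-W}, condition \ref{p-W} holds for functions and upper gradients given only on $X$.
(A ball $B(y,r)$ with $y\notin X$ lies in $B(y',2r)$ for any $y'\in X\cap B(y,r)$.)
Steps 1--4 used the continuity of $u$ only to get \eqref{eq-to-b} when $\tau=0$, so this is all that we
have to consider.

If $\Xb$ has one end, then $\ga_x\setminus\{b\}$ and $\ga_y\setminus\{b\}$ lie in the same component of
$\{z\in\Xb:\de(z)<T\}$. Hence $x$ and $y$ are joined by a compact curve in this set, and $\tau>0$.

Assume therefore that $X$ is locally complete, and thus locally compact, and that $\tau=0$. Let
$G=X\cap B(b,2T)$. We may assume that $g\in L^p(G)$. By the Vitali--Carath\'eodory theorem there is a
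lower semicontinuous $h\in L^p(G)$ with $h\ge g+1$. Define $\om_k'$ like $\om_k$, with $h$ in place of $g$.
The estimate \eqref{eq-sum} for $h$ shows that
\begin{equation}\label{eq-finite}
\sum_{2^k\le T}\om_k'<\infty.
\end{equation}
For compact $F\subset G$, let $D(F,z')$ be the infimum of $\int_\ga h\,ds$ over all (possibly constant)
rectifiable curves in $G$ from $F$ to $z'$, and write $D(z,z')=D(\{z\},z')$. Such functions are a standard
tool, see e.g.\ \cite{JJRRS}. If the curves are confined to a compact set, the infimum is lower
semicontinuous in $z'$, by the Arzel\`a--Ascoli theorem and the lower semicontinuity of
$\ga\mapsto\int_\ga h\,ds$. Exhausting $G$ by compact sets, we see that $D(F,\cdot)$ is Borel. Its
truncations have the upper gradient $h$.

\emph{Claim}\/: If $\xi\in S_k$, $2^k\le T$ and $z\in B^\xi\cap X$, then
\begin{equation}\label{eq-Dest}
\vint_{2B^\xi}D(z,\cdot)\,d\nu\lesssim2^kH_k(z),\quad\text{where }
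H_k(z)^p=\sup_{\rho>0}\vint_{B(z,\rho)}h^p\chi_{S_k^*}\,d\nu.
\end{equation}
To see this, assume that $H_k(z)<\infty$ and let $r=3\eta\de(\xi)$. Then $r\le c_0\de(z)$,
$2B^\xi\subset B(z,r)$ and $B(z,2\la r)\subset S_k^*$. If $v$ is a bounded Borel function on $G$ with
upper gradient $h$, then summing the Poincar\'e inequalities for the balls $B(z,2^{-i}\rho)$ gives
\begin{equation}\label{eq-tele}
v_{B(z,\rho)}\le\limsup_{\eps\to0}v_{B(z,\eps)}+C\rho H_k(z),\quad 0<\rho\le r.
\end{equation}
Let $F_\eps=\{z'\in X:\dha(z,z')\le\eps\}$, and choose $\ell>0$ so that $F_{2\ell}$ is a compact subset
of $G$. For $\eps<\ell$, a curve starting in $F_\eps$ with $\int_\ga h\,ds<\ell$ stays in $F_{2\ell}$.
By the Arzel\`a--Ascoli theorem again,
\[
\min\{D(F_\eps,\cdot),\ell\}\nearrow\min\{D(z,\cdot),\ell\}\quad\text{as }\eps\searrow0.
\]
The functions on the left vanish near $z$. So by \eqref{eq-tele}, the average of $\min\{D(z,\cdot),\ell\}$
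over $B(z,\rho)$ is at most $C\rho H_k(z)$, which tends to $0$ with $\rho$. For $M\ge\ell$, the function
$v=\min\{D(z,\cdot),M\}$ is at most $(M/\ell)\min\{D(z,\cdot),\ell\}$, so the upper limit in
\eqref{eq-tele} vanishes for it. Taking $\rho=r$ and letting $M\to\infty$ proves the claim.

The balls in $\bigcup_{2^k\le T}\B_k$ which meet $\ga_x\setminus\{b\}$ form an infinite, connected and
locally finite graph, in which intersecting balls are adjacent. By K\"onig's lemma there are distinct balls
$B^{\xi_i}\in\B_{k_i}$, $i=1,2,\dots$, such that $2^{k_i}\le T$, $x\in B^{\xi_1}$, and consecutive balls
intersect. Each value of $k$ occurs at most $N$ times. Hence $\xi_i\to b$, and by \eqref{eq-local} and
\eqref{eq-sum},
\begin{equation}\label{eq-mx}
|m(x)-m(\xi_i)|\lesssim e_j\quad\text{for all }i.
\end{equation}
By the weak type $(1,1)$ maximal inequality, \eqref{eq-local} and Chebyshev's inequality, there are points
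$z_i\in B^{\xi_i}\cap X$ with
\[
2^{k_i}H_{k_i}(z_i)+|u(z_i)-m(\xi_i)|\lesssim\om'_{k_i}.
\]
The set $2B^{\xi_i}\cap2B^{\xi_{i+1}}$ contains a ball whose radius is comparable to the radii of both
balls. Averaging the triangle inequality for $D$ over this set and using \eqref{eq-Dest}, we get
\[
D(z_i,z_{i+1})\lesssim\om'_{k_i}+\om'_{k_{i+1}}.
\]
In view of \eqref{eq-finite}, we can concatenate almost minimizing curves into a curve through
$z_1,z_2,\dots$ along which $h$ is integrable. It has finite length since $h\ge1$, so adding the endpoint
$b$ gives a rectifiable curve in $\Xh$. As $g\le h$, the upper gradient inequality shows that $u(b)$ is
finite and $u(z_i)\to u(b)$. Thus $m(\xi_i)\to u(b)$, and \eqref{eq-to-b} follows from \eqref{eq-mx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-noncomplete}]
By Theorem~\ref{thm-back} and the discussion before it, statement \ref{m-a} in Theorem~\ref{thm-main}
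holds for $X$ if and only if it holds for $\Xb$. Proposition~\ref{prop-doubling} did not require
completeness. This proves the first assertion.

For the second, let $X$ be annularly connected for large radii. It suffices to show the same for $\Xb$.
Indeed, $\Xb$ then has one end, and Theorem~\ref{thm-range} gives $I=(\uq,\infty)$.

Let $\Xb$ be $L$-quasiconvex and $x\in\Xb$ with $|x|=t\ge2R_A$. Let $U$ be the component containing $x$ of
$\{z\in\Xb:\frac15t<|z|<(L+1)t\}$. Following a curve of length at most $Lt$ from $x$ to $a$, we see that
$U$ contains a point with $|z|=\frac14t$. If no $z\in U\cap X$ had $|z|=\frac12t$, then the characteristic
function of $\{z:|z|<\frac12t\}$ would have the upper gradient $0$ in $U\cap X$. By the Poincar\'e
inequality on $X$, it would be a.e.\ constant near each point of $U$, and hence in $U$, which it is not.

So every $x\in\Xb$ with $|x|=t$ is joined within the above annulus to a point $z\in X$ with
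$|z|=\frac12t$. Such points are joined to each other by the annular connectedness of $X$.
\end{proof}

\begin{example}\label{ex-CH}
Assume the continuum hypothesis, and let $Z=\R\times[0,1]^2$. Let $(E_\alpha)_{\alpha<\om_1}$ list the Borel
subsets of $Z\times Z$ of positive measure, and $(\ga_\alpha)_{\alpha<\om_1}$ the curves $[0,\infty)\to Z$
tending to infinity. We recursively choose $(x_\alpha,y_\alpha)\in E_\alpha$ and $z_\alpha\in\ga_\alpha$.

First, take the pair so that the segment $I_\alpha=[x_\alpha,y_\alpha]$ avoids $I_\beta$ and $z_\beta$ for the
countably many $\beta<\alpha$. Almost every pair does. Then take $z_\alpha\notin\bigcup_{\beta\le\alpha}I_\beta$.
This is possible by Sierpi\'nski's theorem that a continuum has no nontrivial partition into countably many
closed sets. The space $X=\bigcup_\alpha I_\alpha$ contains no curve tending to infinity. It meets every Borel
set $E\subset Z$ of positive Lebesgue measure $|E|$, so $\mu(E\cap X)=|E|$ defines a doubling measure, and
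$\Xb=Z$.

Let $u$ be integrable on $X$ with an upper gradient $g$. Extend $g$ to a Borel function on $Z$, and let
$\tilde u$ be a Borel function on $Z$ which agrees with $u$ on $X$ outside a Borel null set $N_0\subset Z$.
The pairs $(x,y)\in(Z\setminus N_0)^2$ with $|\tilde u(x)-\tilde u(y)|>\int_{[x,y]}g\,ds$ form a Borel set
containing no $(x_\alpha,y_\alpha)$, which therefore has measure zero. Integrating over all pairs in a ball of
$Z$, which is convex, gives the $1$-Poincar\'e inequality on $X$.

The completion $Z$ satisfies Theorem~\ref{thm-main}\,\ref{m-c} with $q=2$, $s=\sigma=1$ and any $p\ge1$.
However, no nonconstant curve in $\Xh$ passes through $\binf$. The first coordinate, truncated at $\pm1$ and
set to $0$ at $\binf$, thus has an upper gradient vanishing near $\binf$. Hence $\muh_2$ supports no
Poincar\'e inequality on $\Xh$.
\end{example}

\end{document}
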